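\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\Cantor}{2^\omega}
\newcommand{\Null}{\mathcal N}
\newcommand{\Pow}{\mathcal P}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\LL}{\mathbb L}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\suc}{\operatorname{succ}}

\title{Luzin's (N) and the rigidity of the null ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
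We show that it is consistent with ZFC that an \emph{arbitrary} function $f$ on the reals has Luzin's property (N) if and only if it maps compact null sets to null sets, if and only if off a null set of values its inverse is covered by countably many continuous non-singular maps, and if and only if there is an oracle $z$ such that whenever $f(x)$ is $z$-random, $x$ is $z$-random and computable from $f(x)\oplus z$. Hence the extension to all functions of Banach's theorem on countable fibers is independent of ZFC, which settles two questions of Pauly, Westrick and Yu. In the same model, every automorphism of the null ideal, and even of the Boolean algebra of all sets of reals modulo null sets, is pieced together from countably many homeomorphisms between compact sets. For Baire category, both this rigidity and the extension of Banach's theorem are refutable in ZFC.
\end{abstract}

\section{Introduction}

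A function on the reals has Luzin's property (N) if it sends Lebesgue null sets to null sets. The definition makes sense for every function, but the known structure theory needs regularity assumptions. For continuous functions, Luzin \cite{luzin} showed that it is enough to test compact null sets, and Banach \cite{banach} showed that (N) makes almost every fiber countable. Mokobodzki \cite{mokobodzki} has a version of the latter theorem for analytic relations. Under the continuum hypothesis (CH), on the other hand, there is a Sierpi\'nski set, that is, an uncountable set whose null subsets are countable. Every function defined on such a set has (N).

Pauly, Westrick and Yu \cite{pwy} recast (N) as randomness reflection: if $f(x)$ is sufficiently random, then $x$ is random. They used this to reprove Banach's theorem for measurable functions, and built a non-measurable counterexample from Martin's axiom. They left open whether their example exists in ZFC \cite[Section 3.2]{pwy}, and asked about the status of Banach's theorem for all functions \cite[Section 9]{pwy}, mentioning an investigation by Peng and Yu. We know of no published answer.

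There is one mechanism that always produces (N). By a theorem of Miller and Yu \cite{milleryu}, a random real computed by $y$ is as random as $y$. So $f$ has (N) if, relative to some oracle, every preimage of a random point is random and computable from that point. Our main result (Theorem \ref{theo:main}) is that consistently \emph{there is no other mechanism}. This holds for all functions and even for all relations, and it suffices to assume (N) for compact null sets. Thus the theorems of Luzin and Banach can hold with no regularity assumption whatsoever. No large cardinals are needed.

The result yields a rigidity theorem for the null ideal $\Null$. In our model, a bijection that preserves null sets in both directions is, off a null set, a countable union of restrictions of homeomorphisms between compact sets. Every automorphism of $\Pow(\mathbb R)/\Null$ is induced by such a bijection (Corollary \ref{cor:automorphisms}). This is a counterpart for Lebesgue measure of Shelah's theorem that all automorphisms of $\Pow(\omega)/\mathrm{Fin}$ can be trivial \cite{shelah}, and of the theorem of Larson and McKenney \cite{larson} on $\Pow(\mathbb R)$ modulo countable sets. Here there are two things to prove: that an automorphism comes from a point map, and that the point map is regular. For the meager ideal, the second is false in ZFC (Theorem \ref{theo:category}).

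The closest earlier regularity theorem that we know of is due to Ros{\l}anowski and Shelah \cite{measured}: consistently, every real function is continuous on some non-null set. An example of Fremlin recorded in their introduction shows that one cannot ask for countably many such sets covering almost every point. We obtain this stronger conclusion for all functions under which null sets have null preimages. Our principle also implies the Borel conjecture, whose consistency is due to Laver \cite{laver}. The Borel conjecture is what the principle says about relations given by a set of translations.

\paragraph*{Overview of the paper}
Section \ref{sec:forcing} contains the core of the argument, a forcing that puts a real $x$ into a compact null set while keeping a real $y$ random, provided that $x$ cannot be constructed from $y$. In Section \ref{sec:main} we iterate this forcing, prove the main theorem and answer the questions from \cite{pwy}. Section \ref{sec:rigidity} treats automorphisms, and Section \ref{sec:category} gives the counterexamples for category. Section \ref{sec:outlook} lists what remains open.

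\section{Randomness and Laver trees}
\label{sec:forcing}

We assume familiarity with proper forcing \cite{abraham,bj} and with the basics of algorithmic randomness. Stronger conditions are smaller. We work in $\Cantor$ with the coin-tossing measure $\lambda$. Binary expansions give a homeomorphism between co-countable subsets of $\Cantor$ and $\mathbb R$ that preserves null sets, meager sets, and sets covered by countably many compact null sets. So our results transfer to $\mathbb R$.

A \emph{test} is a sequence $f$ of clopen sets with $\lambda(f(k))\le 2^{-k}$. A real \emph{passes} $f$ if it lies in only finitely many $f(k)$. For every null set there is a test that none of its members passes. A real is \emph{random over} a model if it passes all tests in the model. The letter $M$ denotes a countable elementary submodel of $H(\theta)$ for a sufficiently large regular $\theta$, and $\overline M$ is its transitive collapse.

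For each $\xi<\omega_1$ we fix a real $w_\xi$ whose even bits are $0$ and whose odd bits code a well-order of $\omega$ of type $\omega+\xi$. Let $W=\{w_\xi\mid\xi<\omega_1\}$. This set is contained in a compact null set. It is there for the sake of Section \ref{sec:rigidity}.

\subsection{The forcing}

Let $\Omega_k$ be the set of functions from the binary strings of length $k$ to $\{0,1\}$, and let $\Omega=\bigcup_k\Omega_k$. For $c\in\Omega_k$ and $x\in\Cantor$ we write $c(x)$ for $c(x\uhr k)$. For $S\subseteq\Omega$ put
\[
P_k(S)=\frac{|S\cap\Omega_k|}{|\Omega_k|},\qquad \|S\|=\limsup_{k\to\infty}P_k(S).
\]
The function $\|\cdot\|$ is monotone and subadditive. If $x_1,\dots,x_n$ are distinct, then for all large $k$ the values $c(x_1),\dots,c(x_n)$ are independent fair bits under $P_k$.

\begin{definition}
A \emph{pattern} is a partial function from $\Cantor$ to $\{0,1\}$. For a finite pattern $s$, let $E_s$ be the set of $c\in\Omega$ with $c(x)=s(x)$ for all $x\in\operatorname{dom}s$. For a pattern $\chi$, a set $S\subseteq\Omega$ is \emph{$\chi$-positive} if $\|S\cap E_s\|>0$ for every finite $s\subseteq\chi$.
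\end{definition}

The sets that are not $\chi$-positive form a proper ideal on $\Omega$. It contains every $S$ with $\|S\|=0$, and it contains $\Omega\setminus E_s$ for every finite $s\subseteq\chi$.

\begin{definition}
A \emph{$\chi$-tree} is a tree $T\subseteq\Omega^{<\omega}$ with a node, its \emph{stem}, that is comparable with all nodes, and such that $\suc_T(\sigma)=\{c\mid\sigma c\in T\}$ is $\chi$-positive for every $\sigma\in T$ extending the stem. We write $T^+$ for the set of nodes extending the stem (including the stem), and $T_\sigma$ for the set of nodes comparable with $\sigma$.

For $\chi:W\to\{0,1\}$, the forcing $\LL_\chi$ consists of the $\chi$-trees, ordered by inclusion. We write $q\le_0p$ if $q\le p$ and the stems agree.
\end{definition}

The union of the stems in a generic filter is a sequence $(c_n)_{n\in\omega}$, which is a branch of every tree in the filter. It determines the sets
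\[
K_n=\{x\mid \forall m\ge n\ \ c_m(x)=1\},\qquad K=\bigcup_nK_n .
\]

\begin{lemma}
\label{lem:generic}
$\LL_\chi$ adds a dominating real, and forces that each $K_n$ is compact and null and that $K\cap W=\chi^{-1}(1)$.
\end{lemma}
\begin{proof}
Each claim follows by density, since we may remove a non-positive set from every successor set of a condition. Removing finite sets shows that the function sending $m$ to the $k$ with $c_m\in\Omega_k$ is dominating. For $w\in W$, removing $\{c\mid c(w)\ne\chi(w)\}$ shows that $c_m(w)=\chi(w)$ for almost all $m$.

Clearly $K_n$ is compact. For a node $\sigma$ let $L_\sigma$ be the clopen set of $x$ with $\sigma(m)(x)=1$ whenever $n\le m<|\sigma|$. By the weak law of large numbers, the set $S_\sigma$ of those $c$ with $\lambda(L_{\sigma c})>\frac23\lambda(L_\sigma)$ has $\|S_\sigma\|=0$ if $|\sigma|\ge n$. Removing these sets forces $\lambda(K_n)=0$.
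\end{proof}

The rest of this section proves the following theorem. Note that $\chi$ and the sequence $(w_\xi)$ are definable from $\LL_\chi$, so they belong to any $M$ containing $\LL_\chi$.

\begin{theorem}
\label{theo:step}
Let $\LL_\chi\in M$, let $y$ be random over $M$, and let $x$ be a real outside $W\cup\overline M[y]$. Let $(p_m)_{m\in\omega}\in M$ be a sequence of conditions, and let $\dot f_0,\dots,\dot f_\ell\in M$ be names for tests. Then there are $m$ and an $M$-generic condition $q\le p_m$ forcing that:
\begin{enumerate}
\item $y$ is random over $M[\dot G]$;
\item $y\notin\dot f_j(k)$ for all $j\le\ell$ and $k\ge m$;
\item $x\in\dot K$.
\end{enumerate}
In particular, $\LL_\chi$ is proper.
\end{theorem}

\subsection{High-level proof sketch}

An averaging argument gives a subtree, defined from $y$, that keeps $y$ out of all null sets named in $M$. To put $x$ into $K$, we want to keep only the successors $c$ with $c(x)=1$. The danger is that a successor set has already committed to $c(x)=0$. Independence shows that a set $S\subseteq\Omega$ can make such commitments about only countably many reals, all of them hyperarithmetic in $S$. So it is enough to construct the subtree inside a model that does not contain $x$. The same observation lets us replace the uncountable pattern $\chi$ by its restriction to $M$.

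Preservation of outer measure by Laver forcing is due to Woodin and to Judah and Shelah \cite{kunenmiller}. For trees branching into the positive sets of an ideal, it is governed by the Fubini property of the ideal; see Sabok and Zapletal \cite{sabok} and Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia \cite{guzman}. Lemma \ref{lem:subtree} is an argument of that kind. The use of a collapse extension of $\overline M$ over which $y$ stays random comes from Kellner and Shelah \cite{kellner}. Probabilistic constructions of null sets with large sumsets appear in \cite{ekm,carlson}.

\subsection{Proof of Theorem \ref{theo:step}}

\begin{lemma}
\label{lem:support}
Let $S\subseteq\Omega$, and let $s$ be a finite pattern with $\|S\cap E_s\|=0$. Then there is $s'\subseteq s$ with $\|S\cap E_{s'}\|=0$ such that every real in $\operatorname{dom}s'$ is hyperarithmetic in $S$.
\end{lemma}
\begin{proof}
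Call a finite pattern $t$ \emph{minimal} if $\|S\cap E_t\|=0$ and no proper subpattern has this property. We claim that only countably many patterns are minimal. Otherwise, the $\Delta$-system lemma gives minimal patterns $r\cup t_i$ for $i\in\omega$, where $r,t_0,t_1,\dots$ have pairwise disjoint domains and all $t_i$ have the same size $d\ge1$. By subadditivity and independence, for every $n$,
\[
\|S\cap E_r\|\le\sum_{i<n}\|S\cap E_{r\cup t_i}\|+\Big\|\Omega\setminus\bigcup_{i<n}E_{t_i}\Big\|=(1-2^{-d})^n .
\]
So $\|S\cap E_r\|=0$, contradicting minimality.

The union of the domains of the minimal patterns is thus a countable $\Sigma^1_1(S)$ set. By the effective perfect set theorem (see \cite[Section III.6]{sacks}), its members are hyperarithmetic in $S$. Take a minimal $s'\subseteq s$.
\end{proof}

\begin{lemma}
\label{lem:subtree}
Let $\chi_0$ be a countable pattern and $T$ a $\chi_0$-tree. Let $(U_\sigma)_{\sigma\in T^+}$ be Borel sets of measure at most $\varepsilon$, with $U_\sigma\subseteq U_\tau$ for $\sigma\subseteq\tau$. Then there are a Borel set $B$ with $\lambda(B)\le\varepsilon$ and a Borel map $y\mapsto T(y)$ such that for every $y\notin B$, the set $T(y)\subseteq T$ is a $\chi_0$-tree with the same stem as $T$, and $y\notin U_\sigma$ for all $\sigma\in T(y)^+$.
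\end{lemma}
\begin{proof}
Given a family $(B_\sigma)_{\sigma\in T^+}$ of Borel sets of measure at most $\varepsilon$, define
\[
B'_\sigma=\big\{y\ \big|\ \{c\in\suc_T(\sigma)\mid y\notin B_{\sigma c}\}\text{ is not $\chi_0$-positive}\big\}.
\]
We claim that $\lambda(B'_\sigma)\le\varepsilon$. For finite $s\subseteq\chi_0$ let $S_s=\suc_T(\sigma)\cap E_s$, and let $Z_s$ be the Borel set of $y$ with $\|\{c\in S_s\mid y\notin B_{\sigma c}\}\|=0$. Then
\[
\int_{Z_s}P_k(\{c\in S_s\mid y\notin B_{\sigma c}\})\,d\lambda(y)
=\sum_{c\in S_s\cap\Omega_k}\frac{\lambda(Z_s\setminus B_{\sigma c})}{|\Omega_k|}
\ge P_k(S_s)\,(\lambda(Z_s)-\varepsilon).
\]
The left side tends to $0$ by dominated convergence, while $\|S_s\|>0$. Hence $\lambda(Z_s)\le\varepsilon$. The claim follows because $B'_\sigma$ is the union of the countable directed family of the $Z_s$.

Now set $B^0_\sigma=U_\sigma$ and $B^{\alpha+1}=(B^\alpha)'$, and take unions at countable limit ordinals. The operation $B\mapsto B'$ is monotone, and $B^0_\sigma\subseteq B^1_\sigma$ because $U_\sigma\subseteq U_{\sigma c}$. By induction, the sets $B^\alpha_\sigma$ are Borel, increase with $\alpha$, and have measure at most $\varepsilon$. Since $T$ is countable, there is $\alpha<\omega_1$ such that $B^{\alpha+1}_\sigma\setminus B^\alpha_\sigma$ is null for all $\sigma$.

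Let $\sigma_0$ be the stem of $T$, and let $B$ be the union of $B^\alpha_{\sigma_0}$ and these null sets. Obtain $T(y)$ from $T$ by deleting every $\sigma\in T^+$ with $y\in B^\alpha_\sigma$, together with its extensions. If $y\notin B$, then $\sigma_0$ survives, and every surviving $\sigma\in T^+$ satisfies $y\notin B^{\alpha+1}_\sigma$. So its surviving successors form a $\chi_0$-positive set, and $y\notin U_\sigma$.
\end{proof}

A condition $q$ \emph{captures} $D\subseteq\LL_\chi$ if every branch of $q$ has an initial segment $\tau\in q^+$ with $q_\tau\in D$. The next lemma is the usual one for Laver trees.

\begin{lemma}
\label{lem:capture}
If $D\subseteq\LL_\chi$ is dense, then every $p$ has an extension $q\le_0p$ that captures $D$.
\end{lemma}
\begin{proof}
Call $\sigma\in p^+$ \emph{good} if $p_\sigma$ has such an extension, and \emph{bad} otherwise. If the good successors of $\sigma$ form a $\chi$-positive set, then the union of their witnesses shows that $\sigma$ is good. So a bad node has a $\chi$-positive set of bad successors. If the stem were bad, we would get $p'\le_0p$ all of whose nodes extending the stem are bad. But the stem of any $r\le p'$ in $D$ is good, as witnessed by $r$.
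\end{proof}

\begin{lemma}
\label{lem:collapse}
Let $M,x,y$ be as in Theorem \ref{theo:step}, and let $\kappa$ be the image of $2^{|\LL_\chi|}$ in $\overline M$. There is a generic extension $N$ of $\overline M$ in which $\kappa$ is countable, such that $y$ is random over $N$, $x\notin N[y]$, and $W\cap N[y]=W\cap M$.
\end{lemma}
\begin{proof}
In $\overline M$, let $\mathbb B$ be the measure algebra. Let $\mathbb A$ be the completion of the two-step iteration that first collapses $\kappa$ to $\omega$ and then adds a random real $\dot r$. The map $[Z]\mapsto[\![\dot r\in Z]\!]$ is an injective homomorphism from $\mathbb B$ to $\mathbb A$ preserving countable joins. As $\mathbb B$ is ccc, it is a complete embedding. Let $\mathbb Q\in\overline M[y]$ be the quotient forcing. Every $\mathbb Q$-generic extension of $\overline M[y]$ has the form $N[y]$, where $N$ is a collapse extension of $\overline M$ and $y$ is random over $N$.

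Suppose that $v\notin\overline M[y]$ is a real and $\dot u\in\overline M[y]$ is a $\mathbb Q$-name for a real. The conditions forcing $\dot u(n)\ne v(n)$ for some particular $n$ are dense, since otherwise $v$ could be defined in $\overline M[y]$ from a condition. We can therefore choose the generic filter so that $N[y]$ omits any given countable set of reals outside $\overline M[y]$.

Let $\delta=M\cap\omega_1$, so that $W\cap M=\{w_\xi\mid\xi<\delta\}$. The ordinal $\delta$ is uncountable in $\overline M[y]$, so $w_\xi\notin\overline M[y]$ for $\xi\ge\delta$. Let $\eta<\omega_1$ be the height of $\overline M$. No generic extension of $\overline M$ contains a $w_\xi$ with $\xi\ge\eta$. So it suffices to omit $x$ and the $w_\xi$ with $\delta\le\xi<\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:step}]
\textbf{Preparation:} Take $N$ from Lemma \ref{lem:collapse}. The transitive collapse of $M$ fixes reals and conditions, and sends $\chi$ to $\chi_0=\chi\uhr(W\cap M)$, which is countable in $N$. Let $(D_n)_{n\in\omega}$ list the dense open subsets of $\LL_\chi$ that belong to $M$. We may assume that $\dot f_0,\dots,\dot f_\ell$ are nice names, and extend them to a list $(\dot f_j)_{j\in\omega}$ of all nice names for tests that belong to $M$. Since $\kappa$ is countable in $N$, we can choose the lists so that the sequences of collapsed objects lie in $N$. By elementarity, the relations ``$p$ captures $D_n$'' and ``$p\Vdash\dot f_j(k)=b$'', restricted to $p\in\LL_\chi\cap M$, then belong to $N$.

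\textbf{Construction:} We do the following inside $N$ for all $m\ge\ell$. We build a tree $T=T^m$ with the same stem $\sigma_0$ as $p_m$, and for each $\sigma\in T^+$ a condition $p^\sigma\in M$ with stem $\sigma$. Let $p^{\sigma_0}\le_0p_m$ capture $D_0$. Given $p^\sigma$ with $|\sigma|=|\sigma_0|+n$, set $\suc_T(\sigma)=\suc_{p^\sigma}(\sigma)$. For each $c$ in this set, let $p^{\sigma c}\le_0(p^\sigma)_{\sigma c}$ capture $D_{n+1}$. Such conditions exist in $M$ by Lemma \ref{lem:capture}.

Every successor set of $T$ is taken from a condition, so $T\in\LL_\chi$. Moreover $T\le p_m$, $T_\sigma\le p^\sigma$, and $p^\tau\le(p^\sigma)_\tau$ for $\sigma\subseteq\tau$ in $T^+$. We have:
\begin{equation}
\label{eq:meet}
\text{for all $r\le T$ and $n$ there is $\tau\in r\cap T^+$ with $r_\tau\le p^\tau\in D_n$.}
\end{equation}
Indeed, take a branch of $r$ and its initial segment $\sigma$ of length $|\sigma_0|+n$. The branch goes through $p^\sigma$, so it has an initial segment $\tau\supseteq\sigma$ with $(p^\sigma)_\tau\in D_n$, and $D_n$ is open. By \eqref{eq:meet}, $T$ is $M$-generic.

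For $\sigma\in T^+$, let $U_\sigma$ be the union of all clopen sets $b$ such that $p^\sigma\Vdash\dot f_j(k)=b$ for some $j$ and some $k\ge\max(m,j)$. These sets increase along $T$ and have measure at most $\varepsilon_m=\sum_{k\ge m}(k+1)2^{-k}$. Applying Lemma \ref{lem:subtree} in $N$ to $\chi_0$, we get a Borel set $B^m$ of measure at most $\varepsilon_m$ and a Borel map. The property asserted of all points outside $B^m$ is $\Pi^1_1$ in the codes, so it holds in the universe as well.

\textbf{Keeping $y$ random:} The set $\bigcap_{m\ge\ell}B^m$ is null and coded in $N$. So we can fix $m\ge\ell$ with $y\notin B^m$. Let $T=T^m$. The $\chi_0$-tree $T(y)$ belongs to $N[y]$, and $y\notin U_\sigma$ for all $\sigma\in T(y)^+$.

\textbf{Putting $x$ into $K$:} Let $S=\suc_{T(y)}(\sigma)$ for some $\sigma\in T(y)^+$. As $x\notin W$, the set $\chi'=\chi\cup\{(x,1)\}$ is a pattern. We claim that $S$ is $\chi'$-positive. Otherwise Lemma \ref{lem:support} gives a finite $s'\subseteq\chi'$ with $\|S\cap E_{s'}\|=0$ whose domain consists of reals hyperarithmetic in $S$. These reals lie in $N[y]$. By the choice of $N$ we get $s'\subseteq\chi_0$, contradicting that $S$ is $\chi_0$-positive.

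It follows that $\{c\in S\mid c(x)=1\}$ is $\chi$-positive. Keeping only these successors at every node of $T(y)^+$, we obtain a condition $q\le_0T$. It is $M$-generic, and it forces $x\in\dot K$.

\textbf{Verification:} We show that $q\Vdash y\notin\dot f_j(k)$ whenever $k\ge\max(m,j)$. Suppose that $r\le q$ forces $\dot f_j(k)=b$, where $y\in b$. Apply \eqref{eq:meet} to the dense open set of conditions deciding $\dot f_j(k)$. We get $\tau\in r\cap T^+$ such that $p^\tau$ decides $\dot f_j(k)$ and is compatible with $r$. Then $y\in b\subseteq U_\tau$, although $\tau\in T(y)^+$. This contradiction proves (2), since $m\ge\ell$. It also proves (1), since every test in $M[G]$ is the value of some $\dot f_j$.
\end{proof}

\section{Luzin's (N) and randomness reflection for arbitrary functions}
\label{sec:main}

\subsection{Tame relations}

For $R\subseteq\Cantor\times\Cantor$ and $A\subseteq\Cantor$, let $R[A]=\{y\mid\exists x\in A\ (x,y)\in R\}$. We say that $R$ has \emph{Luzin's (N)} if $R[A]$ is null for every null $A$. Functions may be partial, and are identified with their graphs. We write $\MLR(z)$ for the set of reals that are Martin-L\"of random relative to $z$. Every null set is disjoint from some $\MLR(z)$.

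\begin{definition}
A function is \emph{non-singular} if the preimage of every null set is null. A relation $R$ is \emph{tame} if there are a null set $Z$ and continuous non-singular functions $g_0,g_1,\dots$ with compact domains, such that whenever $(x,y)\in R$ and $y\notin Z$, we have $x=g_n(y)$ for some $n$.

A relation $R$ is \emph{reducible} if there is an oracle $z$ such that $(x,y)\in R$ and $y\in\MLR(z)$ imply $x\le_Ty\oplus z$.
\end{definition}

A tame relation has (N), because $R[A]\subseteq Z\cup\bigcup_ng_n^{-1}(A)$. Tameness of a function is a regularity property of its inverse. No such property of the function itself can be expected, since $x\mapsto x\oplus h(x)$ has (N) for every $h$.

\begin{observation}
\label{obs:borel}
For any countably many Borel functions $g_n:\Cantor\to\Cantor$ there is $z$ such that $g_n(y)\le_Ty\oplus z$ for all $n$ and all $y\in\MLR(z)$.
\end{observation}
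\begin{proof}
By Luzin's theorem, each $g_n$ has continuous restrictions to countably many compact sets with conull union. Extend these restrictions to continuous maps on $\Cantor$. Let $z$ compute all the extensions, and be such that the exceptional null sets miss $\MLR(z)$.
\end{proof}

\begin{fact}[{Miller and Yu \cite[Theorem 4.3]{milleryu}, relativized}]
\label{fact:my}
If $z\le_Tz'$, $x\in\MLR(z)$, $y\in\MLR(z')$ and $x\le_Ty\oplus z$, then $x\in\MLR(z')$.
\end{fact}

\begin{proposition}
\label{prop:tame}
The following are equivalent for any relation $R$:
\begin{enumerate}
\item $R$ is tame.
\item There is $z$ such that $(x,y)\in R$ and $y\in\MLR(z)$ imply $x\in\MLR(z)$ and $x\le_Ty\oplus z$.
\item $R$ is reducible, and $R[C]$ is null for every compact null set $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
$1\Rightarrow2$. By Observation \ref{obs:borel}, some $z_0$ witnesses that $R$ is reducible. Since $R$ has (N), there is $z\ge_Tz_0$ such that $R[\Cantor\setminus\MLR(z_0)]$ misses $\MLR(z)$. This $z$ works by Fact \ref{fact:my}.

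$2\Rightarrow3$. Given a null set $C$, choose $z'\ge_Tz$ with $C\cap\MLR(z')=\emptyset$. By Fact \ref{fact:my}, also $R[C]\cap\MLR(z')=\emptyset$.

$3\Rightarrow1$. Let $z$ witness reducibility, and let $\psi_e(y)$ be the real computed from $y\oplus z$ by the $e$-th Turing functional. Each $\psi_e$ is continuous on its Borel domain. Consider the finite Borel measure $\nu_e(A)=\lambda(\psi_e^{-1}(A))$. Its singular part is concentrated on a $\sigma$-compact null set $F_e$, and $R[F_e]$ is null by assumption. The restriction of $\psi_e$ to $\psi_e^{-1}(\Cantor\setminus F_e)$ is non-singular. Up to a null set, this domain is a countable union of compact sets. The restrictions of the $\psi_e$ to these compact sets witness that $R$ is tame.
\end{proof}

\begin{theorem}
\label{theo:main}
If ZFC is consistent, then it is consistent with ZFC that the following are equivalent for every relation $R\subseteq\Cantor\times\Cantor$, and in particular for every function:
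\begin{enumerate}
\item $R$ has Luzin's (N).
\item $R[C]$ is null for every compact null set $C$.
\item $R$ is tame.
\item There is $z$ such that $(x,y)\in R$ and $y\in\MLR(z)$ imply $x\in\MLR(z)$ and $x\le_Ty\oplus z$.
\end{enumerate}
\end{theorem}

We call this equivalence the \emph{tameness principle} $\TP$. We have seen that ZFC proves $4\Leftrightarrow3\Rightarrow1\Rightarrow2$. By Proposition \ref{prop:tame}, it remains to find a model in which (2) implies reducibility.

\subsection{The model}

For a test $f$, write $f\sqsubseteq_ny$ if $y\notin f(k)$ for all $k\ge n$. A forcing $\mathbb P$ is \emph{preserving} if it has the following property. Suppose that $y$ is random over $M$, and that $M$ contains $\mathbb P$, names $\dot f_0,\dots,\dot f_\ell$ for tests, tests $f_0,\dots,f_\ell$, and a decreasing sequence $(p_m)$ with $p_m\Vdash\dot f_j\uhr m=f_j\uhr m$ for all $m$ and $j\le\ell$. Then some $M$-generic $q\le p_0$ forces that $y$ is random over $M[\dot G]$, and that $f_j\sqsubseteq_ny$ implies $\dot f_j\sqsubseteq_ny$ for all $n$ and $j\le\ell$.

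We use the following instance of Shelah's preservation theorem, in the form proved by Goldstern and Kellner.

\begin{fact}[{\cite[Theorem 2.4]{gk}; see also \cite{tools}}]
\label{fact:iteration}
A countable support iteration of proper preserving forcings has a dense subforcing that is preserving.
\end{fact}

\begin{corollary}
\label{cor:nonnull}
Non-null sets remain non-null after a countable support iteration of forcings of the form $\LL_\chi$.
\end{corollary}
\begin{proof}
Each $\LL_\chi$ is preserving: the condition $q\le p_m$ from Theorem \ref{theo:step} forces $\dot f_j(k)=f_j(k)$ for $k<m$, and $y\notin\dot f_j(k)$ for $k\ge m$. So Fact \ref{fact:iteration} applies. Suppose that $p$ forces that no member of a non-null set $A$ passes the test $\dot f$. Take $M$ containing all these objects, and $y\in A$ random over $M$. Some $q\le p$ forces that $y$ passes $\dot f$, a contradiction.
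\end{proof}

\begin{proposition}
\label{prop:model}
Every model of GCH has a cardinal-preserving forcing extension in which the following hold:
\begin{enumerate}
\item[(a)] $\mathfrak b=\mathfrak c=\aleph_2$.
\item[(b)] Every subset of $W$ is the intersection of $W$ with an $F_\sigma$ set.
\item[(c)] Every non-null set has a non-null subset of size $\aleph_1$.
\item[(d)] If $R\subseteq(\Cantor\setminus W)\times\Cantor$, and $R[C]$ is null for every compact null set $C$ disjoint from $W$, then $R$ is reducible.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $W$ in the ground model. Let $(\mathbb P_\alpha)_{\alpha\le\omega_2}$ be a countable support iteration of forcings $\LL_{\chi_\alpha}$, and write $V_\alpha$ for the extension by $\mathbb P_\alpha$. At limit ordinals $\alpha$ let $\chi_\alpha$ be constantly $0$. At successor ordinals use the usual bookkeeping, so that every $\chi:W\to\{0,1\}$ in $V_{\omega_2}$ is some $\chi_\alpha$.

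The standard facts on iterations of proper forcings of size $\aleph_1$ apply \cite{abraham,tools}. The iteration is proper and has the $\aleph_2$-chain condition. For $\alpha<\omega_2$, the model $V_\alpha$ satisfies CH and $2^{\aleph_1}=\aleph_2$, and $V_{\omega_2}$ is an extension of $V_\alpha$ by a countable support iteration of the remaining iterands. Every set of at most $\aleph_1$ reals in $V_{\omega_2}$ belongs to some $V_\alpha$ with $\alpha<\omega_2$, and no real first appears at a stage of uncountable cofinality. So (a) and (b) follow from Lemma \ref{lem:generic}.

For (c) and (d) we use a standard reflection argument, identifying pairs of reals with reals. If $A\subseteq\Cantor$ and $F:\Cantor\to\Cantor$ are in $V_{\omega_2}$, then there is a limit ordinal $\alpha<\omega_2$ such that $A\cap V_\alpha\in V_\alpha$ and the reals of $V_\alpha$ are closed under $F$. To see this, fix for each $\beta<\omega_2$ a name for an enumeration of the reals of $V_\beta$ in type $\omega_1$. Fix maximal antichains deciding the membership of each of these reals in $A$, and each bit of its image under $F$. By the chain condition, they all lie in some $\mathbb P_{\gamma(\beta)}$ with $\gamma(\beta)<\omega_2$. Any $\alpha$ of cofinality $\omega_1$ that is closed under $\gamma$ will do.

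For (c), given a non-null $A$, choose $F(z)\in A\cap\MLR(z)$. Then $A\cap V_\alpha$ is a non-null set of size $\aleph_1$ in $V_\alpha$, and it remains non-null by Corollary \ref{cor:nonnull}.

For (d), suppose that $R\subseteq(\Cantor\setminus W)\times\Cantor$ is not reducible. Choose $F(z)=(x,y)\in R$ with $y\in\MLR(z)$ and $x\not\le_Ty\oplus z$. We get a limit ordinal $\alpha$ such that $R'=R\cap V_\alpha$ belongs to $V_\alpha$ and is not reducible there. Let $K=\bigcup_nK_n$ be the set added by $\LL_{\chi_\alpha}$. We claim that $R'[K]$ is non-null in $V_{\alpha+1}$.

Work in $V_\alpha$, and suppose that $p$ forces that no member of $R'[\dot K]$ passes the test $\dot f$. Take $M$ containing $\LL_{\chi_\alpha}$, $p$ and $\dot f$. If $y$ is random over $M$, then every real in $\overline M[y]$ is the image of $y$ under a Borel function coded in $M$. By Observation \ref{obs:borel}, there is thus an oracle $z$ such that each $y\in\MLR(z)$ is random over $M$, and $y\oplus z$ computes all reals of $\overline M[y]$. Since $R'$ is not reducible, there is $(x,y)\in R'$ with $y$ random over $M$ and $x\notin\overline M[y]$. Also $x\notin W$. Theorem \ref{theo:step}, with $p_m=p$ for all $m$, gives $q\le p$ forcing that $x\in\dot K$ and that $y$ passes $\dot f$. This contradicts the choice of $p$.

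By Corollary \ref{cor:nonnull}, $R'[K]$ is still non-null in $V_{\omega_2}$. Hence some $R[K_n]$ is non-null, where $K_n$ is now interpreted in $V_{\omega_2}$. By Lemma \ref{lem:generic} and since $\chi_\alpha=0$, the set $K_n$ is compact, null and disjoint from $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We show that (d) implies $\TP$. Suppose that $R[C]$ is null for every compact null $C$. By (d), the relation $R\setminus(W\times\Cantor)$ is reducible. Since $W$ lies in a compact null set, $R[W]$ is null. Strengthening the oracle, we see that $R$ is reducible. By Proposition \ref{prop:tame}, it is tame.
\end{proof}

\subsection{Countable fibers and other consequences}

\begin{corollary}
\label{cor:banach}
The statement ``every function with Luzin's (N) has a countable fiber over almost every point'' is independent of ZFC. In particular, ZFC does not prove the existence of the example in \cite[Section 3.2]{pwy}.
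\end{corollary}
\begin{proof}
Under $\TP$ we have $f^{-1}(y)\subseteq\{g_n(y)\mid n\in\omega\}$ for almost all $y$. Under CH the statement fails by \cite{pwy}, or by mapping a Sierpi\'nski set onto itself with uncountable fibers and its complement to a point.
\end{proof}

\begin{corollary}
Assume $\TP$.
\begin{enumerate}
\item The domain of any non-singular function is the union of a null set and countably many sets on which the function is continuous.
\item If $f_1$ and $f_2$ have Luzin's (N), then so does $f_1\times f_2$ for the product measure.
\item A function that maps meager sets to null sets has null range.
\item Every strong measure zero set is countable.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The inverse relation has (N), and so is tame.

(2) Both functions are tame, and a product of two continuous non-singular functions is non-singular by Fubini's theorem.

(3) Compact null sets are meager, so the function has (N). Now $\Cantor$ is the union of a meager set and a null set.

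(4) If $X$ has strong measure zero, then $X+C$ is null for every compact null $C$, by Pawlikowski \cite{pawlikowski}. So the relation $\{(x,x+t)\mid x\in\Cantor,\ t\in X\}$ is tame, and $y+X$ is countable for almost all $y$.
\end{proof}

Item (3) is shown in \cite[Section 8]{pwy} for functions with the Baire property.

\section{Rigidity of the null ideal}
\label{sec:rigidity}

\begin{definition}
A bijection $f:X\to Y$ between sets of reals is a \emph{null isomorphism} if $f$ and $f^{-1}$ have Luzin's (N). It is \emph{trivial} if there are countably many homeomorphisms $\varphi_n$ between compact sets, each a null isomorphism, such that for all $x\in X$ outside a null set, $f(x)=\varphi_n(x)$ for some $n$.
\end{definition}

\begin{proposition}
\label{prop:bijections}
Under $\TP$, every null isomorphism is trivial.
\end{proposition}
\begin{proof}
Let $(g_i)$ and $(h_j)$ witness that $f$ and $f^{-1}$ are tame, respectively. For all $x\in X$ outside a null set there are $i,j$ with $f(x)=h_j(x)$ and $g_i(f(x))=x$. The set $C_{i,j}$ of all $x$ for which $g_i(h_j(x))$ is defined and equal to $x$ is compact. The restriction $h_j\uhr C_{i,j}$ is a non-singular homeomorphism onto its image, and its inverse is a restriction of $g_i$.
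\end{proof}

\begin{example}
\label{ex:ch}
Under CH there is a non-trivial null isomorphism of $\Cantor$. List the oracles as $(z_\alpha)_{\alpha<\omega_1}$. Choose distinct points $x_\alpha,y_\alpha$ of a Sierpi\'nski set, not used before, with $y_\alpha\in\MLR(z_\alpha)$ and $x_\alpha\not\le_Ty_\alpha\oplus z_\alpha$. Exchange each $x_\alpha$ with $y_\alpha$ and fix all other points. This map is non-trivial by Observation \ref{obs:borel}.
\end{example}

We turn to the Boolean algebra $\Pow(\Cantor)/\Null$, in which countable joins are given by unions. The class of $A$ is denoted by $[A]$. Property (b) of Proposition \ref{prop:model} says that $W$ is a $Q$-set. Judah and Shelah \cite{qsets} first showed that an uncountable $Q$-set can coexist with a non-null set of size $\aleph_1$. The idea of using $Q$-sets to represent automorphisms by point maps appears in \cite{larson}.

\begin{theorem}
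\label{theo:homomorphisms}
Assume (a)--(d) of Proposition \ref{prop:model}. Let $\Phi:\Pow(\Cantor)\to\Pow(\Cantor)/\Null$ be a Boolean homomorphism preserving countable joins. Then there is $g:\Cantor\to\Cantor$ with $\Phi(A)=[g^{-1}(A)]$ for all $A\subseteq\Cantor$.
\end{theorem}
\begin{proof}
We begin with Sikorski's representation on countably generated $\sigma$-algebras. Let $u:\Cantor\to\omega^\omega$ be any function. For each $n$, the classes $\Phi(\{x\mid u(x)(n)=k\})$ for $k\in\omega$ are represented by a partition of $\Cantor$. Set $u^*(y)(n)=k$ on the $k$-th piece. If $u$ has values in $\Cantor$, we arrange the same for $u^*$. For any two functions $u,v$ and any Borel set $B$,
\begin{equation}
\label{eq:star}
\Phi(\{x\mid(u(x),v(x))\in B\})=[\{y\mid(u^*(y),v^*(y))\in B\}],
\end{equation}
because the sets $B$ with this property form a $\sigma$-algebra containing the subbasic clopen sets. Let $g=\mathrm{id}^*$.

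\textbf{Claim:} If $v$ has values in $W$, then $v^*(y)\in W$ for almost all $y$.

Let $R=\{(v^*(y),y)\mid v^*(y)\notin W\}$. For any Borel set $C$ disjoint from $W$, the set $R[C]$ is null by \eqref{eq:star}. So $R$ is reducible by (d). Define $\psi_e$ and $\nu_e$ as in the proof of Proposition \ref{prop:tame}.

The set $W$ is $\nu_e$-measurable, by a classical argument. The coanalytic set of reals whose odd bits code a well-order has a Borel subset of the same $\nu_e$-measure. By the boundedness theorem, this subset contains only countably many $w_\xi$. Thus $W$ is the union of a countable set and a $\nu_e$-null set.

Choose a Borel set $C_e$ disjoint from $W$ such that $\Cantor\setminus(W\cup C_e)$ is $\nu_e$-null. For almost every $y$ with $v^*(y)\notin W$, we have $v^*(y)=\psi_e(y)\in C_e$ for some $e$. As each $R[C_e]$ is null, the claim follows.

It now suffices to show that $\Phi(A)\le[g^{-1}(A)]$ for all $A$, since we can apply this to complements. Suppose that it fails for $A$. By (c) there is a non-null set $Y$ of size $\aleph_1$ with $[Y]\le\Phi(A)$ and $g[Y]\cap A=\emptyset$.

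We first shrink $A$. By (a) there is a bijection $u$ from $\Cantor$ onto an unbounded $<^*$-increasing sequence of length $\omega_2$ in $\omega^\omega$, and some $h\in\omega^\omega$ eventually dominates all members of $u^*[Y]$. The set $A_1=\{x\in A\mid u(x)\le^*h\}$ has size at most $\aleph_1$, and $[Y]\le\Phi(A_1)$ by \eqref{eq:star}. In particular $A_1\ne\emptyset$.

Choose $v:\Cantor\to W$ injective on $A_1$, and $k:W\to A_1$ with $k(v(x))=x$ for $x\in A_1$. Applying (b) to each coordinate, we extend $k$ to a Borel function on $\Cantor$. By \eqref{eq:star},
\[
[Y]\le\Phi(A_1)\le\Phi(\{x\mid x=k(v(x))\})=[\{y\mid g(y)=k(v^*(y))\}].
\]
By the claim, $g(y)\in k[W]\subseteq A$ for almost all $y\in Y$. This contradicts the choice of $Y$.
\end{proof}

\begin{corollary}
\label{cor:automorphisms}
In the model of Proposition \ref{prop:model}, every automorphism of $\Pow(\Cantor)/\Null$ is induced by a trivial null isomorphism between conull sets. This statement is independent of ZFC.
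\end{corollary}
\begin{proof}
An automorphism preserves countable joins. By Theorem \ref{theo:homomorphisms}, it and its inverse are given by taking preimages under functions $g$ and $h$, which must be non-singular. Considering clopen sets, we see that $g\circ h$ and $h\circ g$ are the identity almost everywhere. So $g$ restricts to a null isomorphism between the conull sets $\{y\mid h(g(y))=y\}$ and $\{x\mid g(h(x))=x\}$. It is trivial by Proposition \ref{prop:bijections}.

A point map inducing a given automorphism is unique up to a null set, again by considering clopen sets. So the statement fails under CH by Example \ref{ex:ch}.
\end{proof}

\section{Separating measure from category}
\label{sec:category}

The category analogues of our results fail in every model of ZFC. The construction adapts the argument by which Bartoszy\'nski \cite{bartoszynski} obtained an uncountable meager-additive set from $\mathfrak b=\aleph_1$. We avoid any assumption on $\mathfrak b$ by letting the set of translations depend on the point.

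\begin{theorem}[ZFC]
\label{theo:category}
\leavevmode
\begin{enumerate}
\item There is $f:\Cantor\to\Cantor$ mapping meager sets to meager sets, such that $f^{-1}(y)$ has size $\mathfrak c$ for a non-meager set of $y$.
\item There is an involution $\pi$ of $\Cantor$ preserving the meager ideal, such that on no comeager set is its graph covered by countably many Borel functions.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the standard description of meager sets \cite[Section 2.2]{bj}. For each meager $A$ there are a real $z$ and a partition of $\omega$ into finite intervals $I_0<I_1<\cdots$ such that no member of $A$ agrees with $z$ on infinitely many $I_n$.

Fix an unbounded $\le^*$-increasing sequence $(h_\alpha)_{\alpha<\mathfrak b}$ of strictly increasing functions. Let $Y_\alpha$ be the set of reals that have a $1$ in $[m,h_\alpha(m)]$ for all but finitely many $m$. These sets are meager and increase with $\alpha$. Let $Y$ consist of the members of $\bigcup_\alpha Y_\alpha$ with infinitely many zeros, and for $y\in Y$ let $\alpha(y)$ be least with $y\in Y_{\alpha(y)}$.

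For $y\in Y$, choose an infinite set $t_y$ of positions where $y$ is $0$, leaving out infinitely many such positions, whose $n$-th element exceeds $h_{\alpha(y)}(n)$ for each $n\ge0$. Let $F(y)$ be the set of reals that agree with $y$ outside $t_y$. Then $y\in F(y)\subseteq Y\cap Y_{\alpha(y)}$ and $|F(y)|=\mathfrak c$.

\textbf{Claim 1:} $Y$ is not meager.

Let $A$ be a meager set containing all reals with finitely many zeros, and take $z$ and $(I_n)$ for $A$. By unboundedness, there is $\alpha$ such that for infinitely many $n$, some $m\in I_{n-1}$ has $h_\alpha(m)>\max I_n$. Choose an infinite set $J$ of such $n$, no two of them consecutive. Let $y$ agree with $z$ on the $I_n$ with $n\in J$, and be $1$ elsewhere. If $m\in I_n$ with $n\in J$, then $y$ has a $1$ at $\max I_n+1\in[m,h_\alpha(m)]$. For all other $m$ we have $y(m)=1$. So $y\in Y_\alpha\setminus A\subseteq Y$.

\textbf{Claim 2:} For every meager $A$ there is a meager $A'$ such that for all $y\in Y$, if $F(y)$ meets $A$, then $F(y)\subseteq A'$.

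Take $z$ and $(I_n)$ for $A$, and choose $\beta$ such that $J=\{n\mid h_\beta(n)>\max I_{2n}\}$ is infinite. Let $A'$ be the union of $Y_\beta$ and the meager set of reals that agree with $z$ on $I_n\cup\dots\cup I_{2n}$ for only finitely many $n\in J$. Suppose that $x\in F(y)\setminus A'$. Since $x\in Y_{\alpha(y)}\setminus Y_\beta$, we have $\alpha(y)>\beta$. So for almost all $n\in J$, the set $t_y$ has at most $n$ elements up to $\max I_{2n}$, and misses one of the $n+1$ intervals $I_n,\dots,I_{2n}$. Every member of $F(y)$ agrees with $x$ outside $t_y$, and hence agrees with $z$ on infinitely many intervals. Thus $F(y)\cap A=\emptyset$.

For (1), a recursion of length $\mathfrak c$ gives pairwise disjoint sets $F_0(y)\subseteq F(y)$ of size $\mathfrak c$, for $y\in Y$. Let $f$ take the value $y$ on $F_0(y)$, and the value $0^\omega$ outside these sets. By Claim 2, $f[A]\subseteq A'\cup\{0^\omega\}$ for every meager $A$. By Claim 1, $f$ is as required.

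For (2), note that $Y\setminus A$ has size $\mathfrak c$ for every meager $A$, as it contains $F(y)$ for any $y\in Y\setminus A'$. List all pairs consisting of a meager $F_\sigma$ set and a sequence of Borel functions as $(A_i,(g^i_n)_n)_{i<\mathfrak c}$. At step $i$ choose $y_i\in Y\setminus A_i$ and $x_i\in F(y_i)$, distinct and not used before, with $x_i\ne g^i_n(y_i)$ for all $n$. Let $\pi$ exchange each $x_i$ with $y_i$ and fix all other points. By Claim 2, $\pi[A]\subseteq A\cup A'$ for every meager $A$. Step $i$ ensures that the $g^i_n$ do not cover the graph of $\pi$ outside $A_i$.
\end{proof}

\section{Outlook}
\label{sec:outlook}

\paragraph*{The size of the continuum}
Our model satisfies $\mathfrak c=\aleph_2$. Enlarging the continuum by random reals creates Sierpi\'nski sets, and so destroys all of our conclusions about fibers and automorphisms.

\begin{question}
Is $\TP$, or just Banach's theorem for all functions, consistent with $\mathfrak c>\aleph_2$?
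\end{question}

\paragraph*{Laver's model}
Lemma \ref{lem:support} needs successor sets of positive upper density. Its proof does not apply to sets that are merely infinite, and we do not know whether Banach's theorem holds for all functions in Laver's original model.

\paragraph*{Other ideals}
By Theorem \ref{theo:category}, the countable chain condition and a simple definition are not enough for a $\sigma$-ideal to be consistently rigid. It would be interesting to know which ideals can be. The null ideals of Hausdorff measures that are not $\sigma$-finite are a natural test case, since Lemmas \ref{lem:subtree} and \ref{lem:collapse} both rely on the finiteness of the measure.

\end{document}
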